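\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\defn}[1]{\textit{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title{Gromov ellipticity of Fano threefolds and linear quotients}
\author{Claude}
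\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth variety is elliptic in the sense of Gromov if it carries a dominating algebraic spray. Gromov asked whether every smooth complete unirational variety is elliptic, and whether ellipticity is a birational invariant. We give a criterion for ellipticity in terms of stable birational equivalences, which is inherited by all blow-ups. We use it to answer the first question for every smooth member of 100 of the 105 families of Fano threefolds, for all smooth Gushel--Mukai varieties of dimension at least three, and for the Artin--Mumford threefold. We also show that for a connected group $H$, all sufficiently high smooth projective models of a generically free linear quotient $V/H$ are elliptic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

We work over an algebraically closed field $k$ of characteristic~0. A \defn{spray} on a smooth variety $X$ is a vector bundle $E \to X$ with a morphism $s \colon E \to X$ that is the identity on the zero section. We call $X$ \defn{elliptic} if it has a spray such that $s \colon E_x \to X$ is a submersion at $0$ for every $x$. An elliptic variety is unirational. Gromov \cite[\S 3.5]{Gr} asked whether the converse holds for complete varieties, and whether ellipticity is a birational invariant; see \cite[\S 4]{Za1} for a survey.

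For rational varieties both answers are positive. This is a theorem of Banecki \cite{Ba} (see \cite{Ka} for the non-projective case), which followed the uniformly rational case \cite{AKZ}. Ellipticity is also known to survive blowing up a smooth center in a locally stably flexible variety \cite{LT,KKT}. The irrational projective examples, on the other hand, have been found one family at a time. The purpose of this paper is to give a single criterion that handles large classes of irrational varieties together with all of their blow-ups.

\subsection{Fano threefolds}

Smooth Fano threefolds form 105 families. We use the Mori--Mukai numbering, in which the first index is the Picard rank \cite[Ch.~12]{IP}. All members of 88 families are rational. The other 17 are
\begin{displaymath}
1.1\text{--}1.5,\quad 1.7,\quad 1.11\text{--}1.13,\quad 2.1\text{--}2.3,\quad 2.5,\quad 2.6,\quad 2.8,\quad 2.11,\quad 3.1.
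\end{displaymath}
Ellipticity was proved for cubics (1.13) by Kaliman--Zaidenberg \cite{KZ2}, for quartic double solids (1.12) and family 3.1 by Dvorsky--Kaliman--Zaidenberg \cite{DKZ1,DKZ2}, and for the general members of 2.6 by Zaidenberg \cite{Za2}. Other recent examples are resolutions of certain determinantal quartics \cite{DKZ3}, Verra-type varieties, and general ordinary Gushel--Mukai fourfolds \cite{Za3}. We treat the remaining members of 2.6 and eight further families.

\subsection{Mobile points} \label{ss:mobile}

Let $X$ and $B$ be varieties. A \defn{move} from $X$ to $B$ is a dominant rational map $\mu \colon X \times \bA^m \dra B$ such that $k(X \times \bA^m)$ is purely transcendental over $k(B)$. In other words, $\mu$ is the first component of a birational map $X \times \bA^m \dra B \times \bA^N$. A point $x \in X$ is \defn{mobile} if there is a move $\mu$, to some $B$, which is regular at some point of $\{x\} \times \bA^m$ and for which $\mu(x,\cdot) \colon \bA^m \dra B$ is dominant.

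For example, every point of a stably rational variety is mobile, since $B$ can be a point. Stable birational maps were used to study generic transitivity in \cite{BKK}; here the issue is their behavior at special points.

\subsection{Main results}

Our criterion is the following.

\begin{thma}[Ellipticity criterion] \label{thm:A}
Let $X$ be a complete variety all of whose points are mobile. Then every smooth complete variety with a birational morphism to $X$ is elliptic.
\end{thma}

The main application concerns Gromov's first question.

\begin{thma}[Fano varieties] \label{thm:B}
Let $X$ be one of the following:
\begin{enumerate}[(a)]
\item a smooth Fano threefold not in the families $1.1$, $1.2$, $1.3$, $1.11$, $2.1$;
\item a smooth Gushel--Mukai variety of dimension at least $3$;
\item the blow-up of the nodes of a nodal quartic double solid.
\end{enumerate}
Then every point of $X$ is mobile. Thus $X$ is elliptic, and so is every smooth complete variety with a birational morphism to $X$.
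\end{thma}

In particular, every smooth Fano threefold with $(-K)^3 \ge 10$ is elliptic. Part (c) includes the Artin--Mumford threefold \cite{AM}, so a projective elliptic variety can have non-trivial Brauer group.

Say that a variety is \defn{eventually elliptic} if it has a smooth projective model $X_0$ such that every smooth complete variety with a birational morphism to $X_0$ is elliptic. For the varieties we consider, Gromov's second question has a positive answer up to blowing up.

\begin{thma}[Stable birational invariance] \label{thm:C}
Let $X$ be a complete variety all of whose points are mobile. Then every variety stably birational to $X$ is eventually elliptic.
\end{thma}

The last result concerns the varieties that occur in Noether's problem.

\begin{thma}[Linear quotients] \label{thm:D}
Let $H$ be a connected linear algebraic group, or a finite group of nilpotency class at most~$2$, and let $V$ be a generically free representation of $H$. Then every variety stably birational to $V/H$ is eventually elliptic.
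\end{thma}

This applies to the center of the generic division algebra of any degree ($H=\mathbf{PGL}_n$), and to Saltman's quotients \cite{Sa}, which are not retract rational.

\begin{remark}
We do not answer Gromov's questions in full. We prove nothing about the five families excluded in Theorem~\ref{thm:B}; as far as we know, 1.3 is the only one of them whose general member is known to be unirational. We also do not know whether ellipticity descends along blow-downs, or whether it ascends along blow-ups of arbitrary elliptic varieties.
\end{remark}

\subsection{Sketch of proof}

There are three steps.

\textit{(a) From moves to sprays.} The generic fiber of a move is a rational variety over $k(B)$. If $x$ is mobile, then $\{x\} \times \bA^m$ meets this fiber, so we can apply Banecki's method over the field $k(B)$ and spread out the resulting sprays. See \S \ref{s:spray}.

\textit{(b) Moving points.} A point is mobile as soon as some move, regular there, takes it to a mobile point. Nothing is required of the inverse map, and no curves have to be kept away from indeterminacy loci. This reduces Theorem~\ref{thm:B} to short arguments with conics and curves of genus one. See \S \ref{s:fano}.

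\textit{(c) Moving valuations.} If blow-ups are allowed, it suffices to move each valuation. For $V/H$, the obstacle is ramification of the generic $H$-torsor. We remove it one cyclic factor at a time, using moves that twist the torsor by a Kummer class. See \S \ref{s:quot}.

\subsection{Notation}

Varieties are integral, separated and of finite type. Points of $k$-varieties are closed unless we say otherwise.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$\bT_xX$] the embedded tangent space of a projective variety
\item[$\langle \cdots \rangle$] linear span
\item[$\cO(t)$] for a valuation ring $\cO$ of a field $L$, its Gauss extension to $L(t_1,\ldots,t_m)$; it consists of the quotients $f/g$ with $f,g \in \cO[t_1,\ldots,t_m]$ such that $g$ has a unit coefficient
\end{description}

\section{Background on moves} \label{s:moves}

\subsection{First properties}

Birational maps are moves, with $m=0$. If $\mu$ is a move from $X$ to $X'$ and $\mu'$ is a move from $X'$ to $B$, then their \defn{composite} $(u,t,t') \mapsto \mu'(\mu(u,t),t')$ is a move from $X$ to $B$.

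\begin{lemma} \label{lem:basic}
Let $X$ be a variety.
\begin{enumerate}[(a)]
\item The mobile points are the points of an open subset of $X$, the \defn{mobile locus}.
\item If a move $\mu$ from $X$ to $X'$ is regular at $(x,c)$ and $\mu(x,c)$ is mobile, then $x$ is mobile. In particular, the inverse image of a mobile point under a birational morphism consists of mobile points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By generic smoothness, a move $\mu$ shows that $x$ is mobile if and only if there is a $c$ such that $\mu$ is regular at $(x,c)$, takes this point into the smooth locus of $B$, and $\mu(x,\cdot)$ is a submersion at $c$. These conditions are open in $(x,c)$, and the projection to $X$ is open.

(b) Compose $\mu$ with a move showing that $\mu(x,c)$ is mobile.
\end{proof}

\subsection{Families of birational maps}

The hypothesis of the next lemma is a weakening of that in the moving involution criterion of \cite{KZ2} and \cite[Proposition~2.3]{DKZ1}.

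\begin{lemma} \label{lem:family}
Let $P$ be a rationally connected variety, and let $\sigma \colon X \times P \dra X$ be a rational map such that $(u,p) \mapsto (\sigma(u,p),p)$ is birational. If $\sigma$ is regular at some point of $\{x\} \times P$ and $\sigma(x,\cdot)$ is dominant, then $x$ is mobile.
\end{lemma}

\begin{proof}
We may take $P$ smooth and projective. Write $\sigma_p=\sigma(\cdot,p)$ and $n=\dim X$. At a general point $(x_1,p_0)$, the birational map in the statement is a local isomorphism, and $\sigma(x_1,\cdot)$ is a submersion. Deforming a very free curve \cite[IV.3.9]{Ko}, we find maps $r_1,\ldots,r_n \colon \bA^1 \to P$ with $r_i(0)=p_0$ whose derivatives at $0$ are sent by $\sigma(x_1,\cdot)$ to a basis of the tangent space. Each $(u,t) \mapsto \sigma_{p_0}^{-1}\sigma_{r_i(t)}(u)$ is a move. The composite of these $n$ moves is regular at $(x_1,0)$ and submersive there in the parameters, so $x_1$ is mobile.

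Thus the mobile locus is non-empty. For general $p$, the map $\sigma_p$ is birational, is regular at $x$, and takes $x$ into the mobile locus. Now apply Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Valuations}

\begin{proposition} \label{prop:val}
Let $X$ be a variety. Suppose that for every valuation ring $\cO \supset k$ of $k(X)$ with residue field $k$, there is a move from $X$ to some $X'$ such that $\cO(t)$ has a center in the mobile locus of $X'$. Then $X$ has a smooth projective model all of whose points are mobile.
\end{proposition}

\begin{proof}
Given $\cO$, choose an affine neighborhood $U'$ of the center inside the mobile locus of $X'$. Write generators of $k[U']$ as quotients of polynomials over $\cO$ whose denominators have a unit coefficient. Choose a projective model of $X$ on which all the coefficients involved are regular at the center $x$ of $\cO$. The move is then regular at a general point of $\{x\} \times \bA^m$, with value in $U'$, so $x$ is mobile.

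Every valuation ring of $k(X)/k$ contains one with residue field $k$. Hence the mobile loci of these models give an open cover of the Riemann--Zariski space of $k(X)/k$. This space is quasi-compact, so finitely many models suffice. Take a smooth projective model dominating all of them, and apply Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Constructing sprays} \label{s:spray}

\subsection{Statement of results}

A \defn{local spray} at $x \in Y$ is a morphism $s \colon U \times \bA^1 \to Y$, where $U$ is a neighborhood of $x$, such that $s(u,0)=u$. Its \defn{velocity} is $\partial_t s(x,0)$. A smooth variety is elliptic if, at every point, the velocities of local sprays span the tangent space. This follows from Gromov's localization lemma and \cite[Theorem~1.1]{KZ1}, and is stated in this form in \cite[Lemma~2.5]{KZ2}. In this section we prove:

\begin{theorem} \label{thm:spray}
Let $x$ be a mobile point of a smooth complete variety $Y$. Then the velocities of local sprays at $x$ span $T_xY$.
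\end{theorem}

\subsection{Local retractions}

At a rational point, the following proposition is a case of Banecki's theorem \cite[Theorem~1.8]{Ba}. We need it at arbitrary closed points, so we give a proof. It uses a generic projection as in \cite{Ba} and in Gabber's presentation lemma \cite[\S 3]{CHK}. It also uses the device of fixing the leading part of a Laurent expansion while a high order remainder varies freely, as in \cite[\S 4.4]{BDES}.

\begin{proposition} \label{prop:retract}
Let $F$ be a field of characteristic~$0$, let $W$ be a smooth $F$-rational variety of dimension $d \ge 1$, and let $w$ be a closed point of $W$. After shrinking $W$ around $w$, there are a morphism $i \colon W \to \bA^{2d}_F$ and a rational map $\Phi \colon \bA^{2d}_F \dra W$, regular along $i(W)$, with $\Phi \circ i=\mathrm{id}$.
\end{proposition}

\begin{proof}
We may assume that $W$ is closed in $\bA^n_F$. Put $R=\cO_{W,w}$. Let $p \colon W \dra \bA^d_F$ be birational, with inverse $r=(f_1/g,\ldots,f_n/g)$ for polynomials $f_l$ and $g$. Choose a non-zero $q \in F[W]$, vanishing at $w$, such that $1/g(p)$ and the coordinates of $p$ lie in $R[1/q]$.

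Let $\psi \colon W \to \bA^d_F$ be a general linear projection. It is finite, and \'etale at $w$. Since $\dim V(q)<d$, the fiber of $\psi$ through a geometric point over $w$ meets $V(q)$ only in that point. Let $A$ be the local ring of $\bA^d_F$ at $\psi(w)$. For each $j \ge 1$, the finite $A$-algebra $A \otimes F[W]/(q^j)$, with tensor product over $F[\bA^d]$, has closed fiber equal to the residue field of $A$. It is therefore local, it equals $R/q^jR$, and $A \to R/q^jR$ is surjective by Nakayama's lemma.

Let $J$ be the kernel of $A \to R/qR$. The local ring $R/JR$ is unramified over $A/J$ and retracts onto $R/qR=A/J$, so $JR=qR$. Multiplying $q$ by a unit of $R$, we may thus assume that $q \in A$. For any $j$ we can now write
\begin{displaymath}
p=p_0+q^jh, \qquad p_0 \in A[1/q]^d, \quad h \in R^d.
\end{displaymath}
Define
\begin{displaymath}
i=(\psi,h), \qquad \Phi(z,\eta)=r\bigl(p_0(z)+q(z)^j\eta\bigr).
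\end{displaymath}
The pull-back of $\Phi$ along $\psi \times \mathrm{id} \colon W \times \bA^d \to \bA^{2d}$ is $r(p+q^j\xi)$, where $\xi=\eta-h$. By Taylor expansion, for $j \gg 0$ the functions
\begin{displaymath}
f_l(p+q^j\xi)/g(p) \qquad\text{and}\qquad g(p+q^j\xi)/g(p)
\end{displaymath}
lie in $R[\xi]$, and are congruent modulo $q$ to $f_l(p)/g(p) \in R$ and to $1$ respectively. So the pull-back is regular at the point over $w$ where $\xi=0$, and it restricts to the identity on $\{\xi=0\}$. As $\psi \times \mathrm{id}$ is flat at this point, $\Phi$ is regular at $i(w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spray}}

We may assume $\dim Y \ge 1$. Let $\mu \colon Y \times \bA^m \dra B$ show that $x$ is mobile, with $B$ smooth. Let $\cW \subset Y \times \bA^m$ be the open set where $\mu$ is regular and submersive in the $\bA^m$ direction. The map $(\mathrm{pr},\mu) \colon \cW \to Y \times B$ is smooth. Put $F=k(B)$, and let $W$ be the generic fiber of $\cW \to B$. It is a smooth $F$-rational variety with a smooth morphism $a \colon W \to Y_F$. Since $\mu(x,\cdot)$ is dominant, $W$ has a closed point $w$ lying in $\{x\} \times \bA^m$.

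Take $i$ and $\Phi$ as in Proposition~\ref{prop:retract}. The rational map $\Psi=a \circ \Phi \colon \bA^{2d}_F \dra Y_F$ is regular at $i(w)$, and is a submersion there because $\Psi \circ i=a$. As $Y$ is complete, the indeterminacy locus $\Sigma$ of $\Psi$ has codimension at least~2. For a general vector $e \in F^{2d}$, the projection along $e$ is finite on $\Sigma$, and the image of $\Sigma$ does not contain that of $i(w)$. After shrinking $W$ around $w$, the formula
\begin{displaymath}
(v,t) \mapsto \Psi(i(v)+te)
\end{displaymath}
therefore defines a morphism $W \times \bA^1 \to Y_F$, which equals $a$ at $t=0$. As $e$ runs through a general basis, the derivatives at $t=0$ span $a^*T_Y$ at $w$.

These morphisms spread out to morphisms $\cW' \times \bA^1 \to Y$, where $\cW' \subset \cW$ is an open set containing $w$. We may assume that their derivatives at $t=0$ span the pull-back of $T_Y$ on all of $\cW'$. Since $\cW'$ meets $\{x\} \times \bA^m$, it contains a closed point $(x,c)$. Restricting along $u \mapsto (u,c)$ gives the required local sprays. \qed

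\section{Moving points on Fano varieties} \label{s:fano}

\subsection{Conics and curves of genus one}

We use two kinds of moves, which also underlie the sprays in \cite{DKZ1,Za2,Za3}. The role played there by returning sprays is played here by Lemma~\ref{lem:basic}(b). Throughout this section, we use that smooth Fano varieties are rationally connected \cite[V.2.13]{Ko}.

First let $X \to S$ be a conic bundle, given locally on $S$ by a ternary quadratic form $Q$ with bilinear form $b$. The reflections
\begin{displaymath}
\nu(z,c)=Q(c)z-2b(z,c)c, \qquad c \in \bA^3,
\end{displaymath}
define a move from $X$ to itself, the \defn{conic move}. If $z$ is a smooth point of its fiber, then $\nu$ is regular at $(z,c)$ for general $c$, and the image of $\nu(z,\cdot)$ is dense in a component of that fiber. So $z$ is mobile if every component of its fiber contains a mobile point.

\begin{lemma} \label{lem:genus1}
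Let $X$ be a rationally connected projective variety and let $\Omega \subset X \times X$ be open. Let $C_{x,p} \subset X$, for $(x,p) \in \Omega$, be a flat family of integral curves of arithmetic genus one, with $x$ and $p$ smooth points of $C_{x,p}$. Suppose that $C_{x',p'}=C_{x,p}$ whenever $(x',p') \in \Omega$ and $x',p' \in C_{x,p}$. Then $\sigma(x,p)=2p-x$ satisfies the hypotheses of Lemma~\ref{lem:family} at every $x$ in the first projection of $\Omega$. In particular, these points are mobile.
\end{lemma}

\begin{proof}
The smooth locus of $C=C_{x,p}$ is a torsor under $\Pic^0(C)$, compatibly with families, so $\sigma \colon \Omega \to X$ is a morphism. On a dense subset of $C \times C$ it is computed in this one torsor. It follows that $\sigma(\sigma(x,p),p)=x$ generically. Doubling is surjective on $\Pic^0(C)$, so the image closure of $\sigma(x,\cdot)$ contains $C$, and hence contains $p$. Thus $\sigma(x,\cdot)$ is dominant.
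\end{proof}

The next lemma will verify integrality.

\begin{lemma} \label{lem:integral}
Let $x$ be a point of a smooth projective threefold $X$, and let $S$ be a smooth surface. Let $I \subset X \times S$ be the zero scheme of a section of a rank~$2$ bundle, with $\{x\} \times S \subset I$. Suppose that $I \to X$ is an isomorphism over a dense open set, that the rest of $I$ has dimension at most~$2$, and that the general fiber of $I \to S$ is a curve that is smooth at $x$. Then the general fiber is integral, and a general point of $X$ is a smooth point of such a fiber.
\end{lemma}

\begin{proof}
Every component of $I$ has dimension at least~3, so $I$ is irreducible of dimension~3. It is Cohen--Macaulay and generically reduced, hence integral. The generic fiber of $I \to S$ is thus integral with a smooth rational point, and so is geometrically integral. The last claim holds as $I \to X$ is birational.
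\end{proof}

\subsection{Quartic double solids}

\begin{proposition} \label{prop:double}
Let $f$ be a quartic surface whose singular locus is a finite, possibly empty, set of double points. Let $\tilde X$ be the double cover of the blow-up of $\bP^3$ at these points, branched along the strict transform of $f$. If $\tilde X$ is smooth, then all its points are mobile.
\end{proposition}

\begin{proof}
Let $X$ be the double solid $w^2=f$. It is rationally connected, being either a smooth Fano variety or birational to a conic bundle over $\bP^2$. A general line through the image of a smooth point of $X$ meets the quartic transversally. Applying Lemma~\ref{lem:genus1} to the inverse images of such lines shows that the smooth points of $X$ are mobile.

It remains to treat a point $e$ of the exceptional divisor $E$ over a double point $o$. In affine coordinates centered at $o$, write $f=f_2+f_3+f_4$. Near $E$, the variety $\tilde X$ is the conic bundle
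\begin{displaymath}
w^2=f_2(v)+\tau f_3(v)+\tau^2f_4(v)
\end{displaymath}
over $\bP^2$. The divisor $E=\{\tau=0\}$ is the projectivized tangent cone $w^2=f_2(v)$ of $X$ at $o$. A general point of any component of any conic is a smooth point of $X$. So $e=(v,w)$ is mobile if it is a smooth point of its conic, and in particular if $w \neq 0$.

Suppose instead that $e$ is a singular point of its conic. Then $w=f_2(v)=f_3(v)=0$, and $df_2(v) \ne 0$ because $\tilde X$ is smooth. Choose a general line through $o$, with direction $\delta$, and a general point $p$ on it. Take affine coordinates $(s_1,s_2,t)$ centered at $o$, with $p$ at infinity on the $t$-axis and $f$ monic of degree~4 in $t$. Then
\begin{displaymath}
f(0,0,t)=t^2(t^2+\alpha t+\beta), \qquad \alpha \ne 0, \quad \alpha^2 \ne 4\beta.
\end{displaymath}
Indeed, the two other roots are distinct, and their sum vanishes for at most one position of $p$ on the line. Write $f=g^2+c_1t+c_2$, where $g=t^2+b_1t+b_2$ and $b_i,c_i \in k[s_1,s_2]$. With $z=w-g$, the equation of $X$ is
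\begin{displaymath}
2zt^2+(2b_1z-c_1)t+(z^2+2b_2z-c_2)=0.
\end{displaymath}
It is invariant under the involution
\begin{displaymath}
\sigma(s,t,z)=\Bigl(s,\ \frac{c_1}{2z}-b_1-t,\ z\Bigr).
\end{displaymath}
At $o$ we have $b_1=\alpha/2$, $b_2=(4\beta-\alpha^2)/8$, $c_1=-2b_1b_2$ and $z=-b_2 \neq 0$. Hence $\sigma$ is an automorphism near $o$ that fixes $o$, and it lifts to $\tilde X$ near $E$.

The differential of $\sigma$ at $o$ is a reflection that preserves the form $w^2-f_2$ and negates the non-isotropic vector $(\delta,\alpha/2)$. As $df_2(v) \ne 0$ and $\delta$ is general, $e=(v,0)$ is not orthogonal to this vector. Since $\alpha \neq 0$, the point $\sigma(e)$ has $w \ne 0$. It is therefore mobile, and so is $e$.
\end{proof}

\subsection{Gushel--Mukai varieties}

Let $V_5$ be a 5-dimensional vector space, and let $\mathrm{C}\Gr \subset \bP^{10}$ be the cone over $\Gr(2,V_5)$. A \defn{Gushel--Mukai variety} of dimension $n$ is an $n$-dimensional intersection $X=\mathrm{C}\Gr \cap \bP^{n+4} \cap Q$, with $Q$ a quadric. If $X$ is smooth and $n \ge 3$, then $X$ is a Fano variety of degree~10 whose Picard group is generated by the hyperplane class \cite[\S 2]{DK}. It misses the vertex, so projection gives a morphism $\gamma \colon X \to \Gr(2,V_5)$. We write $U_x$ for the subspace $\gamma(x)$.

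\begin{proposition} \label{prop:GM}
Every point of a smooth Gushel--Mukai variety $X$ of dimension $n \ge 3$ is mobile.
\end{proposition}

\begin{proof}
First suppose $n=3$. When $U_x \cap U_p=0$, put $C_{x,p}=\gamma^{-1}(\Gr(2,U_x+U_p))$. This is the zero scheme of a section of $U^*$, so if it is an integral curve, then it has arithmetic genus one by adjunction. By Lemma~\ref{lem:genus1}, it suffices to verify, for each $x$, the hypotheses of Lemma~\ref{lem:integral} for
\begin{displaymath}
S=\bP((V_5/U_x)^*), \qquad I=\{(x',\lambda) \mid \lambda(U_{x'})=0\}.
\end{displaymath}

No non-zero decomposable form $\lambda \wedge \lambda'$ vanishes on $X$. Otherwise it would be one of the three linear equations of $X$. Its zero locus in $\mathrm{C}\Gr$ is singular along a $\bP^3$, and the other two linear equations and $Q$ would cut out a singular point of $X$. Thus $\bigwedge^2(V_5/U_x)^*$ gives three independent linear forms on $X$. Their common zero locus $\Delta$, where $U_{x'} \cap U_x \neq 0$, contains no divisor, because the hyperplane class generates $\Pic(X)$. The map $I \to X$ is an isomorphism away from $\Delta$. Its fibers over $\Delta$ are lines, except over the finite set $\gamma^{-1}(\gamma(x))$. So the part of $I$ over $\Delta$ has dimension at most~2.

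Let $T \subset \Hom(U_x,V_5/U_x)$ be the image of $d\gamma_x$; we have $\dim T \ge 2$. The fiber of $I$ over $\lambda$ is a smooth curve at $x$ if the map $T \to U_x^*$ given by composition with $\lambda$ is surjective. Suppose this fails for all $\lambda$. A linear space of maps of rank at most~1 has a common kernel of codimension one, or a common one-dimensional image. The first option forces $\dim T \le 1$. In the second, some non-zero $v \in U_x$ is killed by all of $T$. Then $\bT_xX$ lies in the cone over $\bP(v \wedge V_5)$, hence in $\mathrm{C}\Gr$. So $X$ contains $\bT_xX \cap Q$, and thus a surface of degree at most~2. This is impossible, which finishes the case $n=3$.

For $n \ge 4$, let $P$ be the variety of pairs $(\Lambda,p)$, where $\Lambda \subset \bP^{n+4}$ is linear of codimension $n-2$ and $p \in \Lambda \cap X$. It is a Grassmann bundle over $X$, and so is rationally connected. Define $\sigma(u,(\Lambda,p))=2p-u$, computed as above in the threefold $X \cap \langle \Lambda,u \rangle$. This is generically an involution in $u$. For fixed $x$ and general $(\Lambda,p)$, the threefold $X \cap \langle \Lambda,x \rangle$ is a general linear section through $x$, hence smooth, and $p$ is a general point on it. By the case $n=3$, Lemma~\ref{lem:family} applies at $x$.
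\end{proof}

\subsection{Cubics and threefolds of genus 8}

\begin{proposition} \label{prop:cubic}
Every point of a smooth member of the families $1.13$ and $1.7$ is mobile.
\end{proposition}

\begin{proof}
On a smooth cubic, let $\sigma(x,p)$ be the third point on the line $\langle x,p \rangle$. As in \cite{KZ2}, the map $\sigma(x,\cdot)$ is birational for every $x$, so Lemma~\ref{lem:family} applies.

A member of 1.7 has the form $X=\Gr(2,V_6) \cap \bP(A^\perp)$, where $A \subset \bigwedge^2V_6^*$ has dimension~5. We use the following facts from \cite[\S 2]{Ku}. The Pfaffian cubic $Y \subset \bP(A)$ is smooth, and the kernels of the forms $\omega \in Y$ make up a rank~2 bundle $K$ on $Y$. The threefolds' projective bundles $\bP_X(U)$ and $\bP_Y(K)$, where $U$ is the tautological bundle, map birationally onto the same quartic in $\bP(V_6)$. This gives a move from $X$ to $Y$, which sends $(x,v)$, with $v \in U_x$, to the form $\omega$ with $v \in \ker \omega$. It is regular wherever the map
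\begin{displaymath}
A \to (V_6/U_x)^*, \qquad \omega \mapsto \omega(v,\cdot)
\end{displaymath}
has rank~4. If the rank is smaller, then $X$ contains a line through $x$, consisting of subspaces that contain $v$. Only finitely many lines pass through $x$: they are cut out by conics in $\bP(T_xX)$, and $X$ contains no surface of degree at most~2. So the move is regular at $(x,v)$ for general $v$, and $x$ is mobile.
\end{proof}

\subsection{Intersections of three quadrics}

\begin{proposition} \label{prop:V8}
Every point of a smooth complete intersection $X$ of three quadrics in $\bP^6$ is mobile.
\end{proposition}

\begin{proof}
We may assume that $X$ is not rational. Let $W \subset X$ be the complement of the mobile locus. Write $h$ for the hyperplane class, which generates $\Pic(X)$.

\textit{\textbf{Step 1:} if $W$ is non-empty then $\dim W \ge 2$.} Let $x \in W$. Choose a basis $Q_1,Q_2,Q_3$ of the net, with bilinear forms $b_j$, such that the pencil $\langle Q_1,Q_2 \rangle$ is general. Its base locus $Y$ is smooth, so we may take $Q_1=\sum x_i^2$ and $Q_2=\sum \lambda_ix_i^2$ with distinct $\lambda_i$. Choose $c_i$ with $c_i^{-2}=\prod_{j \ne i}(\lambda_i-\lambda_j)$. For each $\epsilon \in \{\pm1\}^7$, the variety $Y$ contains the plane
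\begin{displaymath}
\Pi_\epsilon=\bigl\{(\epsilon_ic_i\varphi(\lambda_i))_i \mid \varphi \text{ a polynomial of degree} \le 2\bigr\}.
\end{displaymath}
By the Cauchy--Binet formula, the determinant of the three linear forms $b_j(x,\cdot)$ on $\Pi_\epsilon$ is
\begin{displaymath}
\sum_{|I|=3} \Bigl(\prod_{i \in I}\epsilon_ic_i\Bigr)V_I\,M_I.
\end{displaymath}
Here $V_I \ne 0$ is a Vandermonde determinant, and $M_I$ is a maximal minor of the coefficient matrix of the $b_j(x,\cdot)$. Some $M_I$ is non-zero as $X$ is smooth, and the characters $\prod_{i \in I}\epsilon_i$ are independent. So some $\Pi=\Pi_\epsilon$ is disjoint from $\bT_xX$.

For $u \in X$ near $x$, let $z$ be the unique point of $\Pi$ with $b_1(u,z)=b_2(u,z)=0$. Then $Y \cap \langle \Pi,u \rangle$ is the union of $\Pi$ and the line $\langle u,z \rangle$. Since $b_3(u,z) \ne 0$, this line meets $X$ in $u$ and one other point
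\begin{displaymath}
\tau(u)=Q_3(z)u-2b_3(u,z)z.
\end{displaymath}
Projection from $\Pi$ is \'etale at $x$, and is not birational on $X$. Hence it has degree~2, and $\tau$ is its covering involution. As $\tau$ is regular at $x$, we have $\tau(x) \in W$. The quadrics of the net that contain the line $\langle x,\tau(x) \rangle$ are exactly those of our pencil. Thus the rational map $x' \mapsto [b_1(x,x'):b_2(x,x'):b_3(x,x')]$ takes $W$ onto a dense subset of $\bP^2$.

\textit{\textbf{Step 2:} vertical divisors.} The lines on $X$ form a one-dimensional family. For a general line $\ell$ in a component of this family, the blow-up of $X$ along $\ell$ is isomorphic in codimension one to a conic bundle over $\bP^2$ \cite[\S 1.4.4]{Be}, \cite[\S 4.3]{IP}. Write $f_\ell \colon X \dra \bP^2$ for the resulting map, and $\nu_\ell$ for the conic move. A general fiber $C$ of $f_\ell$ is a complete curve on the blow-up with trivial normal bundle. So $(h-E) \cdot C=2$, where $E$ is the exceptional divisor.

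Call a prime divisor $D \subset X$ \defn{vertical} for $\ell$ if it does not dominate $\bP^2$ under $f_\ell$. If the strict transform of such a divisor has class $ah-mE$, then $a(h \cdot C)=m(E \cdot C)$. Since $h \cdot C>E \cdot C \geq 0$, we get $m>a \ge 1$. Thus $D$ is singular along $\ell$. Consequently, the number of lines for which $D$ is vertical is bounded in terms of $\deg D$.

\textit{\textbf{Step 3:} $W \ne X$.} Among all composites $\mu$ of the moves $\nu_\ell$, choose one for which the image closure $Z_u$ of $\mu(u,\cdot)$, for general $u$, has the largest dimension $r$. Composing with $\nu_\ell$ replaces $Z_u$ by the closure of the union of the fibers of $f_\ell$ through its general points. This is irreducible and contains $Z_u$, so it equals $Z_u$.

If $r=2$, then for any finite set of our lines, a general $Z_u$ is vertical for all of them. If $r=1$, then all the $f_\ell$ have the same general fibers, and the same conclusion holds for the inverse image of a general line under one fixed $f_\ell$. In both cases the divisors have bounded degree, contrary to Step~2. So $r=3$, and a general point is mobile.

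\textit{\textbf{Step 4:} $W$ is empty.} Otherwise $W$ contains a prime divisor $D$, by Step~1. Choose $\ell$ for which $D$ is not vertical. A general point of $D$ lies on a general fiber of $f_\ell$, and this fiber meets the mobile locus by Step~3. The move $\nu_\ell$ shows that the point is mobile, a contradiction.
\end{proof}

\subsection{Higher Picard rank}

\begin{proposition} \label{prop:rank}
Every point of a smooth member $X$ of the families $2.2$, $2.6$ and $3.1$ is mobile.
\end{proposition}

\begin{proof}
\textit{Family $3.1$.} Here $X$ is a double cover of $(\bP^1)^3$ branched in degree $(2,2,2)$, and it has three conic bundle structures. An unramified point is smooth on all three of its conics. The $i$th conic move takes it to an unramified point whose $i$th coordinate is general. The composite of the three moves therefore shows that the point is mobile. At a ramified point, some partial derivative of the branch equation is non-zero. The corresponding conic is smooth and contains unramified points.

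\textit{Family $2.6$.} Here $X$ is a divisor of degree $(2,2)$ in $\bP^2 \times \bP^2$, or a double cover of the flag variety in $\bP^2 \times \bP^2$. In both cases, there are two conic bundles $f,g \colon X \to \bP^2$, we have $-K_X=\cO(1,1)$, and $(f,g)$ is finite with differential of rank at least~2 everywhere. Put
\begin{displaymath}
C_{x,p}=f^{-1}\langle f(x),f(p) \rangle \cap g^{-1}\langle g(x),g(p) \rangle.
\end{displaymath}
By adjunction and Lemma~\ref{lem:genus1}, it suffices to verify Lemma~\ref{lem:integral}, with $S$ the product of the pencils of lines through $f(x)$ and $g(x)$. The dimension hypothesis holds because the fibers of $f$ and $g$ are curves and $(f,g)$ is finite. The images of $df_x^*$ and $dg_x^*$ in $T_x^*X$ are non-zero, as the fibers are plane curves, and their sum has dimension at least~2. General vectors of these two subspaces are thus independent, which gives smoothness at $x$.

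\textit{Family $2.2$.} Here $X$ is a double cover $w^2=f(t,y)$ of $\bP^1 \times \bP^2$ branched in degree $(2,4)$. It is a conic bundle over $\bP^2$, and its fibers $S_t$ over $\bP^1$ are quartic double planes. Each $S_t$ has isolated singularities, since a curve of singular points would meet $\partial_tf=0$ in a singular point of $X$.

A general section $q \colon \bP^1 \to X$ defines a birational involution $u \mapsto 2q(t(u))-u$, computed on the inverse images of lines in the planes $\{t\} \times \bP^2$. Let $x$ be a smooth point of $S_t$. As in Lemma~\ref{lem:genus1}, the involution is regular at $x$ if $q(t)$ is a general point of $S_t$, and the images of $x$ are dense in $S_t$ as $q(t)$ varies. Sections exist by \cite{GHS}. After smoothing a comb \cite[IV.6.10]{Ko}, they move in a family that sweeps out a dense subset of $X$ and of any given $S_t$.

The generic fiber over $\bP^1$ is thus a del Pezzo surface of degree~2 with dense rational points, so it is unirational over $k(\bP^1)$ \cite{STV}. Letting $q$ run through a unirational parametrization gives a move along the surfaces $S_t$. Its composite with the conic move shows that a general point of $X$ is mobile.

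A general point of any $S_t$ lies on a general conic, and so is mobile. The involutions then show that every smooth point of $S_t$ is mobile. At a singular point of $S_t$ we have $f=0$ and $\partial_tf \neq 0$. The conic through it is then smooth, and contains smooth points of other fibers.
\end{proof}

\section{Moving valuations on linear quotients} \label{s:quot}

\subsection{Statement of results}

In this section, $H$ is as in Theorem~\ref{thm:D}. Fix an embedding $H \subset G=\GL_n$ and put $X=G/H$. The action map $X \times G \to X$ is a move, and it shows that all points of $X$ are mobile. However, $X$ is usually not complete. We prove:

\begin{theorem} \label{thm:quot}
For every valuation ring $\cO \supset k$ of $k(X)$, there is a move from $X$ to itself such that $\cO(t)$ is centered at the generic point of the target.
\end{theorem}

For a field $L \supset k$ and $y \in X(L)$, let $T_y$ be the fiber of $G \to X$ over $y$. It is an $H$-torsor over $L$. By Hilbert's Theorem~90, the map $y \mapsto T_y$ identifies the $G(L)$-orbits in $X(L)$ with the isomorphism classes of $H$-torsors over $L$.

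\subsection{Twisting by a Kummer class} \label{ss:twist}

Let $c \in H$ have finite order $m$. We choose subgroups $D \subset N \subset H$, with $D$ commutative, normal in $N$, and containing $c$.
\begin{itemize}
\item If $H$ is finite, take $N=H$, and let $D$ be generated by $c$ and the center of $H$.
\item If $H$ is connected, let $D$ be a maximal torus of $H$ containing $c$, and let $N$ be its normalizer.
\end{itemize}
We use that the variety of maximal tori of a connected linear algebraic group is rational over the ground field \cite[XIV.6.1]{SGA3}. This has two consequences. First, the generic fiber of $G/N \to X$ is rational. Second, let $C$ be the centralizer of $c$ in $H$, and put $N_c=N \cap C$. Then every $C$-torsor over a field reduces to $N_c$, because the corresponding twist of $C/N_c$ is the variety of maximal tori of a form of $C^\circ$. For finite $H$, both statements are trivial.

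Let $I \subset D$ be the $N$-conjugacy class of $c$, which is finite. Put $A=(\bZ/m)^I$, and define $\varphi \colon A \to D$ by $\varphi(a)=\prod_{d \in I}d^{a_d}$. This map is $N$-equivariant. The group $\Gamma=A \rtimes N$ therefore has two homomorphisms to $N$:
\begin{displaymath}
\alpha(a,n)=n, \qquad \beta(a,n)=\varphi(a)n.
\end{displaymath}
Fix a primitive $m$th root of unity. Then $\Gamma$ acts linearly on $k^I$, with $A$ acting diagonally and $N$ permuting the coordinates. Let $Z \subset k^I$ be the open torus, and put
\begin{displaymath}
P=(G \times G \times Z)/\Gamma, \qquad (g,g',z)\gamma=(g\alpha(\gamma),\,g'\beta(\gamma),\,\gamma^{-1}z).
\end{displaymath}
The two factors $G$ give maps $p_1,p_2 \colon P \to X$.

\begin{lemma} \label{lem:P}
The maps $p_1$ and $p_2$ are smooth, with rational generic fibers.
\end{lemma}

\begin{proof}
The map $p_1$ factors as
\begin{displaymath}
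P \to (G \times Z)/\Gamma \to G/N \to X.
\end{displaymath}
The first arrow is a $\GL_n$-torsor. The $m$th power map identifies $Z/A$ with $Z$, so $(G \times Z)/\Gamma$ is open in a vector bundle over $G/N$. This proves the claim for $p_1$.

As $D$ acts trivially on $I$, the formula $\theta(a,n)=(-a,\varphi(a)n)$ defines an involution of $\Gamma$. It exchanges $\alpha$ and $\beta$, and satisfies $\theta(\gamma)z^{-1}=(\gamma z)^{-1}$. Hence $(g,g',z) \mapsto (g',g,z^{-1})$ induces an involution of $P$ that exchanges $p_1$ and $p_2$.
\end{proof}

Identifying $P$ birationally with $X \times \bA^l$ by means of $p_1$, we thus regard $p_2$ as a move from $X$ to itself.

\subsection{Reducing the ramification}

Let $E \supset k$ be a field that is complete for a rank one valuation trivial on $k$. Since $E$ contains all roots of unity and has residue characteristic~0, the inertia group $I_E$ is central in $\Gal_E$, and every continuous character $I_E \to \bZ/m$ extends to a Kummer character of $\Gal_E$ \cite[\S 5.3]{EP}.

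By \cite[Theorem~1.1]{CGR}, every $H$-torsor over a field containing $k$ reduces to a finite subgroup of $H$. So an $H$-torsor $T$ over $E$ is defined by a continuous homomorphism $\rho \colon \Gal_E \to H(k)$ with finite image. Let $e(T)$ be the minimum of $|\rho(I_E)|$ over all such $\rho$. This number does not increase when $E$ is enlarged.

\begin{lemma} \label{lem:reduce}
Let $y \in X(E)$ with $e(T_y)>1$. For a suitable choice of $c$, there is a point $q \in P(E)$ with $p_1(q)=y$ and $e(T_{p_2(q)})<e(T_y)$.
\end{lemma}

\begin{proof}
Choose $\rho$ attaining the minimum. Write the abelian group $\rho(I_E)$ as $\langle c \rangle \times J$, with $c$ of order $m>1$. The image of $\rho$ centralizes $c$. Choose a character $\chi \colon \Gal_E \to \bZ/m$ such that the homomorphism $\rho'=c^\chi\rho$ takes $I_E$ into $J$.

Reduce the $C$-torsor defined by $\rho$ to an $N_c$-torsor $\Theta_0$. Let $\delta_c \in A$ be the basis vector indexed by $c$. Push the torsor $\chi \times \Theta_0$ forward along the homomorphism
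\begin{displaymath}
\bZ/m \times N_c \to \Gamma, \qquad (j,n) \mapsto (j\delta_c,n),
\end{displaymath}
to obtain a $\Gamma$-torsor $\Theta$. The $H$-torsor induced from $\Theta$ by $\alpha$ is $T_y$. The one induced by $\beta$ is defined by $\rho'$, since $\beta(j\delta_c,n)=c^jn$.

To obtain an $E$-point of $P$, we need an equivariant map $\Theta \to G \times G \times Z$. For the first component, use $T_y \subset G_E$. The second exists by Hilbert's Theorem~90. The third exists because the twist of $Z$ by $\Theta$ is a dense open subset of a vector space. The resulting point has the stated properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quot}}

Consider triples $(L,\cO,y)$, where $\cO \supset k$ is a valuation ring of finite rank of a field $L$, and $y \in X(L)$ lies over the generic point of $X$. Write $k(y) \subset L$ for the image of $k(X)$. Call the triple \defn{settled} if $k(y) \subset \cO$. A \defn{step} replaces the triple by
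\begin{displaymath}
\bigl(L(t),\ \cO(t),\ \mu(y,v+Mt)\bigr),
\end{displaymath}
where $\mu \colon X \times \bA^l \dra X$ is a move, $v \in L^l$ and $M \in \GL_l(L)$. Steps preserve the property that $L$ is purely transcendental over $k(y)$. It is thus enough to show that every triple can be settled in finitely many steps. We use induction on the rank of $\cO$, the case of rank zero being trivial.

\textit{\textbf{Rank one.}} Let $E$ be the completion of $L$, and consider $T_y$ over $E$. Suppose first that $e(T_y)>1$. Take $q$ as in Lemma~\ref{lem:reduce}, and put $T'=T_{p_2(q)}$. Let $P_y$ be the fiber of $p_1$ over $y$. The scheme of isomorphisms between $T'$ and the torsor pulled back along $p_2$ is smooth over $(P_y)_E$. By the implicit function theorem, it has a convergent section near $q$.

Non-empty open subsets of $P_y(E)$ are Zariski dense, so we may assume that $q$ lies in the part of $P_y$ identified with an open subset of $\bA^l$. As $L$ is dense in $E$, the section converges on a closed ball with some center $v \in L^l$ and some radius $|d|$, where $d \in L^*$. The point $v+dt$ lies in this ball over the completion $E'$ of $L(t)$. So the step given by $p_2$ and $v+dt$ produces a point whose torsor over $E'$ is $T'_{E'}$. This lowers $e$.

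We may therefore assume $e(T_y)=1$. Then $T_y$ extends to an $H$-torsor over the valuation ring $\cO_E$ of $E$. The induced $G$-torsor is trivial, so $gy \in X(\cO_E)$ for some $g \in G(E)$. This is an open condition on $g$, so we can take $g \in G(L)$, and then $gy \in X(\cO)$. Now let $t$ be a matrix of indeterminates, and make the step $y \mapsto tgy$. Since $G$ acts transitively, the reduction of $tgy$ lies over the generic point of $X$. The new triple is settled.

\textit{\textbf{Higher rank.}} Let $\cO_1 \supset \cO$ be the coarsening of rank one, let $\kappa$ be its residue field, and let $\bar\cO \subset \kappa$ be the image of $\cO$. These constructions commute with Gauss extensions. By the rank one case, we may assume $k(y) \subset \cO_1$. Then $y$ reduces to a point $\bar y \in X(\kappa)$ over the generic point.

By induction, $(\kappa,\bar\cO,\bar y)$ can be settled in finitely many steps. We lift these steps one at a time, by lifting $v$ and $M$ to the valuation ring of rank one. Each time, the reduction of $(y,v+Mt)$ lies over the generic point of $X \times \bA^l$. So the move is regular there, and commutes with reduction. At the end we have $k(y) \subset \cO_1$ and $k(\bar y) \subset \bar\cO$, which means $k(y) \subset \cO$. \qed

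\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y \to X$ be a birational morphism with $Y$ smooth and complete. All points of $Y$ are mobile by Lemma~\ref{lem:basic}(b). Theorem~\ref{thm:spray} and the local criterion recalled before it show that $Y$ is elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Parts (b) and (c) are Propositions~\ref{prop:GM} and~\ref{prop:double}. For (a), all points of a rational variety are mobile, which accounts for 88 families. The remaining twelve are covered as follows, using their descriptions in \cite[Ch.~12]{IP}.
\begin{center}
\begin{tabular}{lll}
Family & Description & Reference \\ \hline
1.4 & three quadrics in $\bP^6$ & Proposition~\ref{prop:V8} \\
1.5 & Gushel--Mukai threefolds & Proposition~\ref{prop:GM} \\
1.7, 1.13 & genus 8; cubics & Proposition~\ref{prop:cubic} \\
1.12, 2.8 & quartic double solids with $\le 1$ point blown up & Proposition~\ref{prop:double} \\
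2.2, 2.6, 3.1 & conic bundles & Proposition~\ref{prop:rank} \\
2.3, 2.5, 2.11 & blow-ups of 1.12 or 1.13 along a curve & Lemma~\ref{lem:basic}(b)
\end{tabular}
\end{center}
For 2.8, the branch divisor is a smooth anticanonical divisor on the blow-up of $\bP^3$ at a point, that is, the strict transform of a quartic with one double point. The assertions about ellipticity follow from Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $X'$ is stably birational to $X$, there is a move from $X'$ to $X$. Since $X$ is complete, every Gauss extension $\cO(t)$ has a center on $X$. By Proposition~\ref{prop:val}, $X'$ has a smooth projective model all of whose points are mobile. Now apply Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:quot} and Proposition~\ref{prop:val}, $\GL_n/H$ has a smooth projective model all of whose points are mobile. The group $\GL_n$ is open in a generically free representation of $H$, so $V/H$ is stably birational to $\GL_n/H$ by the no-name lemma. The result follows from Theorem~\ref{thm:C}.
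\end{proof}

\end{document}
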